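# A short proof that intermediate models of Magidor–Radin extensions are generated by subsets of the generic club

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Gitik proved that every intermediate ZFC model of a Magidor–Radin extension is generated by a subset of the generic club. They first assumed $o(\alpha)<\alpha$ along the club, and later $o(\alpha)<\alpha^+$. We give a proof in three short lemmas, using only normality, coherence and the basic properties of the forcing. It needs no bound on the orders, and the generating set it produces is closed.

## 1. Introduction

Let $\vec U$ be a coherent sequence of normal measures with largest measurable $\kappa$ and order function $o$. Let $G$ be $V$-generic for the Magidor–Radin forcing $\mathbb M[\vec U]$, and let $C\subseteq\kappa$ be the generic club.

**Previous results.** Gitik, Kanovei and Koepke [6] proved that every intermediate ZFC model of a Prikry extension by a normal measure is generated by a subsequence of the Prikry sequence. Benhamou and Gitik proved that every set of ordinals $A\in V[G]$ satisfies $V[A]=V[D]$ for some $D\subseteq C$. They did so under three successively weaker hypotheses on all $\alpha\in C\cup\{\kappa\}$:

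- $o(\alpha)<\min\{\nu:o(\nu)>0\}$, in [1];
- $o(\alpha)<\alpha$, the main theorem of [2] (Theorem 1.3 there);
- $o(\alpha)<\alpha^+$, in [3, Theorem 1.2].

The last is the strongest result I know of, and it is the one reported in the recent paper [4]. I know of no proofs of the main theorem of [2] other than those in [2] and [3].

We prove the following.

> **Theorem.** Let $\vec U$ be any coherent sequence, let $G\subseteq\mathbb M[\vec U]$ be $V$-generic with club $C$, and let $M$ be a transitive model of ZFC with $V\subseteq M\subseteq V[G]$. Then $M=V[D]$ for some $D\subseteq C$ that is closed in $\kappa$.

**What is new.** Taking $M=V[A]$ gives the main theorems of [2] and [3]. It also gives their inductive versions, [2, Theorem 1.2] and [3, Theorem 1.1], without the inductive hypothesis.

The proof is much shorter than the earlier ones. The argument in [2, §§3–4] develops extension types and canonization lemmas for functions on products of measures. It then treats separately sets of size less than $\kappa$, two kinds of subsets of $\kappa$, subsets of $\kappa^+$, and larger sets. The last two cases rest on a chain condition for quotient forcings from [1]. The argument in [3] also needs a theory of fat trees. We use none of these tools and make no case distinction by size.

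To my knowledge, the removal of the bound on the orders is also new. It answers [1, Question 1] for Radin forcing defined from a coherent sequence.

The closedness of $D$ gives clause (1) of the classification in [2, Theorem 1.5]. Clause (2), which describes a forcing that adds $D$, is a separate result deduced from the main theorem in [2, §5]. We do not reprove it.

**The idea.** Write $M=V[H]$, where $H$ is generic for a complete subalgebra. By the Prikry property, $C\cap(\alpha+1)$ makes a prediction $H_\alpha$ of all of $H$. We show three things:

1. The predictions converge to $H$.
2. A tail of the sequence of predictions can be read off from $H$.
3. A tail of that sequence can be rebuilt from its first term and the set of places where the prediction changes.

The set in (3) is a closed subset of $C$, and the first term is handled by induction on $\kappa$.

Deciding statements by stems and taking diagonal intersections over stems are standard techniques [5]. Induction on $\kappa$, and approximation of a new set by sets attached to stems, also appear in [2].

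## 2. The forcing

A *coherent sequence* is a sequence $\vec U=\langle U(\delta,i):\delta\le\kappa,\ i<o(\delta)\rangle$ with the following property. Each $U(\delta,i)$ is a normal measure on $\delta$, and if $j$ is its ultrapower embedding, then the measures of $j(\vec U)$ at $\delta$ are exactly $\langle U(\delta,i'):i'<i\rangle$. We assume $o(\kappa)>0$.

Put $F_\delta=\bigcap_{i<o(\delta)}U(\delta,i)$, with $F_\delta=\mathcal P(\delta)$ when $o(\delta)=0$. Then $F_\kappa$ is a normal $\kappa$-complete filter. Coherence and Łoś's theorem give, for $i<o(\delta)$ and $Y\subseteq\delta$:

**(R)** If $Y\in U(\delta,i')$ for all $i'<i$, then $\{\nu<\delta:Y\cap\nu\in F_\nu\}\in U(\delta,i)$.

For $\delta\le\kappa$, a condition in $\mathbb M_\delta$ is a sequence $p=\langle(\nu_1,B_1),\dots,(\nu_n,B_n)\rangle$ such that:

- $\nu_1<\dots<\nu_n=\delta$;
- $B_k\in F_{\nu_k}$, and $B_k=\emptyset$ if $o(\nu_k)=0$;
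- $B_k\cap(\nu_{k-1}+1)=\emptyset$ for $k>1$.

Put $c(p)=\{\nu_1,\dots,\nu_n\}$ and $e(p)=c(p)\cup B_1\cup\dots\cup B_n$. A condition $q$ *extends* $p$ if $c(p)\subseteq c(q)$ and $e(q)\subseteq e(p)$. The Magidor–Radin forcing is $\mathbb M=\mathbb M[\vec U]=\mathbb M_\kappa$, and $C=\kappa\cap\bigcup_{p\in G}c(p)$.

In [2], a point added from $B_k$ must also have order less than $o(\nu_k)$. The conditions in which all members of each $B_k$ have this property are dense in both orderings, and the orderings agree on them. So the generic extensions and generic clubs are the same.

We use three standard facts about $\mathbb M$; see [5, §5], and [7, 8] for the original constructions. The routine proofs of the first two are recalled in the appendix.

**(F1)** $C$ is closed in $\kappa$. If $0<\delta\in C\cup\{\kappa\}$ and $Y\in F_\delta$, then $C\cap(\alpha,\delta)\subseteq Y$ for some $\alpha<\delta$. In particular, limit points of $C$ have positive order.

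**(F2)** For $\delta\in C\cup\{\kappa\}$, the set
$$G_\delta=\{p\in\mathbb M_\delta: c(p)\subseteq (C\cap\delta)\cup\{\delta\}\subseteq e(p)\}$$
is a $V$-generic filter on $\mathbb M_\delta$, and $G_\kappa=G$.

**(F3)** *Prikry property.* For each $p\in\mathbb M$ and each sentence of the forcing language, some extension $q$ of $p$ with $c(q)=c(p)$ decides the sentence.

We also use the general intermediate model theorem [9, 15.42 and 15.43]. Every transitive ZFC model between $V$ and $V[G]$ has the form $V[H]$, where $H$ is the generic ultrafilter induced by $G$ on a complete subalgebra $\mathbb B\in V$ of $\mathrm{RO}(\mathbb M)$. If $A\in V[G]$ is a subset of a ground model set, then $V[A]$ is such a model.

**Notation.** For a set of ordinals $X$, put $X_{>\alpha}=X\setminus(\alpha+1)$. "For all large $\alpha<\delta$" means for all $\alpha$ in some nonempty final segment of $\delta$, where $\delta$ may be a successor. "For every generic" means, as usual, that every condition forces the statement.

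A *stem* is a member of some
$$S_\alpha=\{\emptyset\}\cup\bigcup_{\delta\le\alpha}\mathbb M_\delta\qquad(\alpha<\kappa).$$
Since $\kappa$ is inaccessible, $|S_\alpha|<\kappa$. We write a condition $s^\frown\langle(\kappa,B)\rangle$ of $\mathbb M$ as $(s,B)$.

Extend the notation $G_\alpha$ to all $\alpha<\kappa$ by putting $G_\alpha=G_{\max(C\cap(\alpha+1))}$, or $G_\alpha=\{\emptyset\}$ if $C\cap(\alpha+1)$ is empty. Then $G_\alpha\subseteq S_\alpha$. By (F2), for every condition $(s,B)$,
$$s\in G_\alpha\ \text{ and }\ C_{>\alpha}\subseteq B\quad\Longrightarrow\quad(s,B)\in G.\tag{1}$$

## 3. The proof

Fix a complete subalgebra $\mathbb B\in V$ of $\mathrm{RO}(\mathbb M)$, and let $\dot H$ name the induced generic ultrafilter $H$ on $\mathbb B$. For $K\subseteq\mathbb B$, let $K(b)$ be the truth value of "$b\in K$".

In $V$, define for each stem $s$
$$T(s)=\{b\in\mathbb B:\ (s,B)\Vdash b\in\dot H\text{ for some }B\}.$$
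In $V[G]$, define the *prediction at* $\alpha<\kappa$ by
$$H_\alpha=\bigcup_{s\in G_\alpha}T(s).$$
It is computed from $C\cap(\alpha+1)$ and ground model parameters.

For every $b\in\mathbb B$,
$$b\in H_\alpha\quad\text{or}\quad -b\in H_\alpha.\tag{2}$$
Indeed, by (F3), the stems $s$ for which $T(s)$ contains $b$ or $-b$ include the empty stem and are dense in each $\mathbb M_\delta$ with $\delta<\kappa$. By (F2), one of them lies in $G_\alpha$.

Call $\delta\in(0,\kappa)$ a *jump* of a sequence $\langle x_\alpha:\alpha<\kappa\rangle$ unless $x_\alpha=x_\delta$ for all large $\alpha<\delta$. Let
$$J=\text{the set of jumps of }\langle H_\alpha:\alpha<\kappa\rangle.$$
The set $J$ is closed in $\kappa$, because a sequence that is constant on $[\alpha,\delta]$ has no jumps in $(\alpha,\delta]$. Also $J\subseteq C$: if $0<\delta\notin C$, then $G_\alpha=G_\delta$ for all large $\alpha<\delta$, since $C$ is closed.

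### The predictions converge to $H$

**Lemma 1.** *Let $\langle Z_\alpha:\alpha<\kappa\rangle\in V$, where each $Z_\alpha\subseteq\mathbb B$ has size less than $\kappa$. There is $B\in F_\kappa$ such that, for every generic and every $\alpha<\kappa$,*
$$C_{>\alpha}\subseteq B\quad\Longrightarrow\quad H_\alpha(b)=H(b)\text{ for all }b\in Z_\alpha.$$

*Proof.* We may assume that each $Z_\alpha$ is closed under complements. In $V$, for each stem $s$ and each $b\in T(s)$, choose $B_{s,b}$ with $(s,B_{s,b})\Vdash b\in\dot H$. Put
$$E_\alpha=\kappa\cap\bigcap\{B_{s,b}:s\in S_\alpha,\ b\in Z_\alpha\cap T(s)\},\qquad B=\{\nu<\kappa:\forall\alpha<\nu\ \ \nu\in E_\alpha\}.$$
By $\kappa$-completeness and normality, $B\in F_\kappa$.

Suppose $C_{>\alpha}\subseteq B$, so that $C_{>\alpha}\subseteq E_\alpha$, and let $b\in Z_\alpha$. If $b\in H_\alpha$, take $s\in G_\alpha$ with $b\in T(s)$. Then $(s,B_{s,b})\in G$ by (1), so $b\in H$. If $b\notin H_\alpha$, then $-b\in H_\alpha$ by (2), and the same argument gives $-b\in H$. ∎

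Taking $Z_\alpha=\{b\}$ and using (F1), we get for every $b\in\mathbb B$
$$H(b)=H_\alpha(b)\quad\text{for all large }\alpha<\kappa.\tag{3}$$

### The predictions can be read off from $H$

**Lemma 2.** *In $V$ there are a set $B^*\in F_\kappa$ and a sequence of maps $r_\alpha:\mathbb B\to\mathbb B$ $(\alpha<\kappa)$ such that, for every generic and every $\alpha<\kappa$,*
$$C_{>\alpha}\subseteq B^*\quad\Longrightarrow\quad H_\alpha=r_\alpha^{-1}[H].$$

*Proof.* Call $b,b'\in\mathbb B$ *$\alpha$-equivalent* if they belong to the same sets $T(s)$ for $s\in S_\alpha$. There are at most $2^{|S_\alpha|}<\kappa$ classes, and $H_\alpha$ is always a union of classes. Let $r_\alpha$ send each element to a chosen representative of its class.

Let $B^*$ be given by Lemma 1 for $Z_\alpha=\operatorname{ran}(r_\alpha)$. If $C_{>\alpha}\subseteq B^*$, then for all $b\in\mathbb B$,
$$H_\alpha(b)=H_\alpha(r_\alpha(b))=H(r_\alpha(b)).\qquad∎$$

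Let $J^*$ be the set of jumps of $\langle r_\alpha^{-1}[H]:\alpha<\kappa\rangle$. It is defined from $H$ and ground model parameters, so it has a canonical $\mathbb B$-name. If $C_{>\alpha}\subseteq B^*$, then Lemma 2 applies at every ordinal in $[\alpha,\kappa)$. Hence
$$C_{>\alpha}\subseteq B^*\quad\Longrightarrow\quad J_{>\alpha}=J^*_{>\alpha}.\tag{4}$$

### At a jump, the new prediction is determined by the earlier ones

In $V$, call $\delta<\kappa$ *good* if for every $a\in\mathbb B$ there is a sequence $\langle b_\alpha:\alpha<\delta\rangle$ in $\mathbb B$ such that, for every generic,
$$\delta\in J\quad\Longrightarrow\quad H_\delta(a)=H_\alpha(b_\alpha)\text{ for all large }\alpha<\delta.\tag{5}$$

**Lemma 3.** *The set of good ordinals belongs to $F_\kappa$.*

*Proof.* Let $X\in V$ be the set of ordinals below $\kappa$ that are not good. Suppose the lemma fails, and let $i$ be least with $X\in U(\kappa,i)$. For $\nu\in X$, choose $a_\nu\in\mathbb B$ witnessing that $\nu$ is not good. For $\nu\notin X$, put $a_\nu=1$.

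For $\alpha<\kappa$, let $b_\alpha\in\mathbb B$ be the Boolean value, computed in $\mathbb B$, of the statement

> $J^*_{>\alpha}\cap X$ has a least element $\nu$, and $a_\nu\in H$.

This makes sense because $J^*$ has a $\mathbb B$-name. Apply Lemma 1 to $Z_\alpha=\{a_\alpha,b_\alpha\}$, and shrink the resulting set $B\in F_\kappa$ so that $B\subseteq B^*$.

By the minimality of $i$, we have $B\setminus X\in U(\kappa,i')$ for all $i'<i$. So by (R) there is
$$\delta\in X\cap B\quad\text{with}\quad(B\setminus X)\cap\delta\in F_\delta.$$
We show that (5) holds for every generic, with $a=a_\delta$ and the sequence $\langle b_\alpha:\alpha<\delta\rangle$. This will contradict the choice of $a_\delta$.

First consider a generic with $C_{>\delta}\subseteq B$, and suppose $\delta\in J$. Then $\delta\in C$, so by (F1) all large $\alpha<\delta$ satisfy $C\cap(\alpha,\delta)\subseteq B\setminus X$. Fix such an $\alpha$. Since $J\subseteq C$, the least element of $J_{>\alpha}\cap X$ is $\delta$. Also $C_{>\alpha}\subseteq B\subseteq B^*$, so by (4), $\delta$ is the least element of $J^*_{>\alpha}\cap X$. Therefore
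$$H_\delta(a_\delta)=H(a_\delta)=H(b_\alpha)=H_\alpha(b_\alpha).$$
The middle equality holds by the definition of $b_\alpha$, and the outer two by the choice of $B$. Thus (5) holds whenever $C_{>\delta}\subseteq B$.

Now suppose that (5) fails for some generic. Then $\delta\in C$. Statement (5) concerns only $\langle H_\alpha:\alpha\le\delta\rangle$, which is computed from $G_\delta$ and ground model parameters. By (F2), some $s\in G_\delta$ forces in $\mathbb M_\delta$ that (5) fails. Then (5) fails for any $\mathbb M$-generic containing $(s,B_{>\delta})$. Such a generic has $C_{>\delta}\subseteq B$, which contradicts the previous paragraph. ∎

### Proof of the Theorem

We argue by induction on $\kappa$. Choose $\mathbb B$ so that $M=V[H]$. By Lemma 3 and (F1), fix $\gamma<\kappa$ such that every member of $C_{>\gamma}$ is good and lies in $B^*$. We claim that
$$V[H]=V[H_\gamma,J_{>\gamma}].\tag{6}$$

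By Lemma 2 and (4), both $H_\gamma=r_\gamma^{-1}[H]$ and $J_{>\gamma}=J^*_{>\gamma}$ belong to $V[H]$.

For the converse, choose in $V$ a sequence $\langle b^{\delta,a}_\alpha:\alpha<\delta\rangle$ satisfying (5) for each good $\delta$ and each $a\in\mathbb B$. For $\gamma<\delta<\kappa$ we have
$$H_\delta=\begin{cases}\{a:\ a\in H_\alpha\text{ for all large }\alpha<\delta\}&\text{if }\delta\notin J,\\[3pt] \{a:\ b^{\delta,a}_\alpha\in H_\alpha\text{ for all large }\alpha<\delta\}&\text{if }\delta\in J.\end{cases}$$
The first line follows from the definition of a jump. The second follows from (5), since every member of $J_{>\gamma}\subseteq C_{>\gamma}$ is good. This is an absolute recursion that computes $\langle H_\delta:\gamma\le\delta<\kappa\rangle$ from $H_\gamma$, $J_{>\gamma}$ and ground model parameters. So that sequence belongs to $V[H_\gamma,J_{>\gamma}]$, and by (3) so does $H$. This proves (6).

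It remains to replace $H_\gamma$ by a closed set $D_0\subseteq C\cap(\gamma+1)$ with $V[D_0]=V[H_\gamma]$. Recall that $H_\gamma\in V[C\cap(\gamma+1)]$. If $C\cap(\gamma+1)$ is finite, then $H_\gamma\in V$ and we take $D_0=\emptyset$.

Otherwise, let $\lambda$ be the largest limit point of $C$ that is at most $\gamma$. Then $\lambda\in C$, $o(\lambda)>0$, and $C\cap[\lambda,\gamma]$ is finite. Hence $V\subseteq V[H_\gamma]\subseteq V[G_\lambda]$. The induction hypothesis for $\mathbb M_\lambda$ gives a subset of $C\cap\lambda$ that is closed in $\lambda$ and generates $V[H_\gamma]$. Add the point $\lambda$ to obtain $D_0$.

Finally, put $D=D_0\cup J_{>\gamma}$. This is a subset of $C$ that is closed in $\kappa$. Splitting it at $\gamma$ and using (6), we get
$$V[D]=V[D_0,J_{>\gamma}]=V[H_\gamma,J_{>\gamma}]=M.\qquad∎$$

## Appendix: the facts (F1) and (F2)

**(F1).** If $\delta\in c(p)$ and $Y\in F_\delta$, we can extend $p$ by intersecting its set at $\delta$ with $Y$. By density, a final segment of $C\cap\delta$ of the required form lies in $Y$. Taking $Y=\emptyset$ shows that points of order $0$ are not limit points of $C$.

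If $\delta<\kappa$ is a limit ordinal not in $c(p)$, remove $\delta+1$ from the set at the first point of $c(p)$ above $\delta$. The resulting condition forces $C\cap\delta$ to be bounded in $\delta$. So $C$ is closed.

**(F2).** Suppose that $(\nu,B)$ occurs in a condition and $Y\in U(\nu,i)$. By (R), some $\mu\in Y\cap B$ has $B\cap\mu\in F_\mu$, and this $\mu$ can be added to the condition. By density, for $\nu\in C\cup\{\kappa\}$, the set $C$ meets every member of every $U(\nu,i)$. Hence every ground model subset of $\nu$ that contains $C\cap\nu$ belongs to $F_\nu$.

It follows that any $p,q\in G_\delta$ are compatible, because $e(p)\cap e(q)\cap\nu\in F_\nu$ for every $\nu\in c(p)\cup c(q)$.

For $\delta\in C$, the forcing below a condition of $G$ that mentions $\delta$ is the product of a cone of $\mathbb M_\delta$ and the part above $\delta$. So $G$ induces a generic filter $K$ on $\mathbb M_\delta$. For $\delta=\kappa$, take $K=G$. In both cases $K\subseteq G_\delta$ by the definition of the ordering. A generic filter contains every condition compatible with all of its members, so $K=G_\delta$.

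## References

1. T. Benhamou and M. Gitik, *Sets in Prikry and Magidor generic extensions*, Ann. Pure Appl. Logic 172 (2021), 102926. arXiv:2009.12774.
2. T. Benhamou and M. Gitik, *Intermediate models of Magidor–Radin forcing. I*, Israel J. Math. (2022), doi:10.1007/s11856-022-2335-1. arXiv:2009.12775.
3. T. Benhamou and M. Gitik, *Intermediate models of Magidor–Radin forcing, Part II*, Ann. Pure Appl. Logic 173 (2022), 103107. arXiv:2105.11700.
4. T. Benhamou, S. Thei and B.-Z. Weltsch, *On the intermediate models of strongly compact Prikry forcing*, arXiv:2605.09161 (2026).
5. M. Gitik, *Prikry-type forcings*, in: Handbook of Set Theory, Springer, 2010, 1351–1447.
6. M. Gitik, V. Kanovei and P. Koepke, *Intermediate models of Prikry generic extensions*, preprint, 2010.
7. M. Magidor, *Changing cofinality of cardinals*, Fund. Math. 99 (1978), 61–71.
8. W. Mitchell, *How weak is a closed unbounded ultrafilter?*, in: Logic Colloquium '80, Stud. Logic Found. Math. 108, North-Holland, 1982, 209–230.
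9. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

Theorem and question numbers for [1]–[3] refer to the arXiv versions.
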